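\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[a4paper,left=30mm,right=30mm,top=27mm,bottom=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ml}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm e}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Critical damped waves in all dimensions]{Critical semilinear damped wave equations with monotone nonlinearities in all space dimensions}
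\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semilinear damped wave equation, Dini condition, Keller--Osserman criterion, finite-time blow-up, grow-up rate}
\subjclass[2020]{Primary 35L71, Secondary 35B33, 35B44, 35A01}

\begin{document}

\begin{abstract}
We study the equation $u_{tt}-\Delta u+u_t=F(|u|)$ in $\R^n$ with a nondecreasing, locally Lipschitz nonlinearity. For $n\leqslant2$, W.~Chen recently classified its solutions by a Dini-type integral at zero and the Keller--Osserman integral at infinity. We show that the Dini-type integral is the threshold for small data global existence with decay in every dimension, assuming a subcritical bound on $F'$ at infinity if $n\geqslant4$. For $n\leqslant3$ we prove the Keller--Osserman alternative with no further condition on $F$, for all nonzero data of nonnegative mass. We also determine the grow-up rate up to a time lag of the optimal order $\sqrt t$, which answers a question of Chen. For $n\geqslant4$ the unrestricted criterion is false: a smooth, bounded, nondecreasing nonlinearity can cause blow-up in $L^\infty$. In these dimensions we recover the alternative in the energy space under growth and regularity conditions on the tail of $F$.
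\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{align}\label{Main}
\begin{cases}
\ml Lu:=u_{tt}-\Delta u+u_t=F(|u|),&(t,x)\in(0,\infty)\times\R^n,\\
(u,u_t)(0,x)=(u_0,u_1)(x),&x\in\R^n,
\end{cases}
\end{align}
where $n\geqslant1$ is arbitrary and $F$ is nondecreasing with $F(0)=0$. Let $p:=1+\frac2n$ be the Fujita exponent and let $P(s):=\int_0^sF(r)\dd r$. Our aim is to describe the solutions in terms of the Dini-type integral and the Keller--Osserman integral
\begin{align*}
\ml I_F:=\int_0^1\frac{F(s)}{s^{p+1}}\dd s
\ \ \text{and}\ \ 
\ml K_\infty(F):=\int_1^\infty\frac{\dd s}{\sqrt{1+P(s)}}.
\end{align*}

Among power nonlinearities, the exponent $p$ separates small data global existence from blow-up \cite{TY,Zhang}, as it does for the heat equation \cite{Fujita}. Ebert, Girardi and Reissig \cite{EGR} considered $F(s)=s^p\mu(s)$ with a modulus of continuity $\mu$. Under differential bounds on $\mu$, they proved small data global existence for $n\leqslant2$ when $\ml I_F<\infty$. For convex $F$ and every $n$, they excluded global solutions with suitable data when $\ml I_F=\infty$. The existence result was extended to $n=3$ by Girardi \cite{Girardi} and to $n=4$ by Tang and Duong \cite{TD}. Integral criteria of the same kind for heat equations appear in \cite{KST,LS}.

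The closest earlier work is that of Chen \cite{Chen}, who removed both the modulus of continuity and convexity for $n\leqslant2$. There, $\ml I_F<\infty$ gives small data global existence. If $\ml I_F=\infty$ and $\int(u_0+u_1)\dd x>0$, the solution blows up in finite time when $\ml K_\infty(F)<\infty$, and it is global and tends to infinity otherwise. The rate of this growth is posed as an open problem in \cite[Remark~2.12]{Chen}. Two features tie these results to low dimensions.
\begin{itemize}
\item The existence proofs estimate the source through the $L^\infty$ norm of the solution. In high dimensions the propagator loses more derivatives in $L^\infty$ than a critical nonlinearity has.
\item The lower bounds in \cite{Chen} use the positivity of the fundamental solution, which fails for $n\geqslant4$. Jensen's inequality is no substitute, since $\ml I_F$ may diverge while $\ml I_G$ converges for every convex minorant $G$ of $F$ \cite[Example~2.14]{Chen}.
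\end{itemize}
We therefore ask:
\begin{center}
\emph{In which dimensions do these two integrals classify the solutions,\\ and how fast do the global solutions grow?}
\end{center}

The Dini-type integral is the threshold in every dimension (Theorems~\ref{Thm-Small} and~\ref{Thm-Growth}). The Keller--Osserman criterion for arbitrary tails and bounded solutions holds exactly when $n\leqslant3$ (Theorems~\ref{Thm-Global}, \ref{Thm-Dichotomy} and~\ref{Thm-Counter}). For $n\geqslant4$ it holds in the energy space for a class of tails that includes $s^p$ and $s(\log s)^\gamma$. Theorem~\ref{Thm-Rate} gives the grow-up rate. Remark~\ref{Rem-Open} states what we do not prove.

We split the fundamental solution into a nonnegative diffusive kernel and an exponentially damped wave part. Decompositions of this type are known \cite{Nishihara,SW}; ours truncates a series of Riesz kernels \cite{Riesz}. The main point for $n\geqslant4$ is a dichotomy at each diffusion scale. Either the mass produced by the source grows by a large factor, or a Strichartz estimate makes the wave part negligible on a fixed proportion of a parabolic cylinder. The grow-up rate comes from a subsolution with a moving front.

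Several ideas are taken from \cite{Chen}: integrating the source over amplitude levels, bounding $u$ from below on $\{|x|\leqslant\sqrt t\}$ by early sources only, and comparing with a scalar equation on a cone. The last comparison goes back to Keller \cite{Keller}. For $n\geqslant4$ we also use the averaging method of Kaplan and Glassey \cite{Kaplan,Glassey}, and an energy argument in the spirit of \cite{CH,CKL}. Tao \cite{Tao} used focusing to obtain blow-up from smooth data for wave systems in dimensions $n\geqslant11$, with nonlinearities whose derivatives are all bounded. Our counterexample also relies on focusing. It is scalar and starts at $n=4$, but it uses steep nonlinearities and data of finite regularity.

\medskip
\paragraph{Notation.}
We use $\lesssim$ and $\approx$ for inequalities up to positive constants, and $\sim$ for asymptotic equivalence. We put $\jt:=1+t$, $\Box:=\partial_t^2-\Delta$, $B_R:=\{|x|<R\}$ and $f:=F(|u|)$. The unit cubes are $Q_j:=j+[0,1]^n$ for $j\in\mathbb Z^n$, and $\ml Q_z:=[i,i+1]\times Q_j$ for $z=(i,j)\in\mathbb Z^{1+n}$. For a function space $X$, $\|h\|_{\ell^aX}$ is the $\ell^a$ norm of the sequence $\|h\|_{X(Q_j)}$. The operator $K_1(t)$ solves $\ml Lu=0$ with data $(0,u_1)$, so the linear solution is
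\begin{align*}
u^{\lin}(t):=\partial_tK_1(t)u_0+K_1(t)(u_0+u_1).
\end{align*}

\section{Main results}

Let $N_n:=1+\lfloor\frac n2\rfloor$. The data spaces are
\begin{align*}
\ml H_n:=\begin{cases}H^{N_n}\times H^{N_n-1}&\text{if}\ \ n\leqslant3,\\ H^1\times L^2&\text{if}\ \ n\geqslant4,\end{cases}
\qquad\ml A_n:=\ml H_n\cap(L^1\times L^1).
\end{align*}

\begin{assum}[Nonlinearity]\label{Assum}
The function $F:[0,\infty)\to[0,\infty)$ is nondecreasing and locally Lipschitz, and $F(0)=0$. If $n\geqslant4$, there is $q\in[p,\frac n{n-2})$ such that $F'(s)\lesssim s^{q-1}$ for almost every $s\geqslant1$.
\end{assum}

This assumption is in force everywhere except in Theorem~\ref{Thm-Counter} and its proof.

\begin{defn}[Solutions]
A \emph{mild solution} on $[0,T)$ is a function $u$ with $(u,u_t)\in\ml C([0,T),\ml H_n)$ and
\begin{align}\label{Duhamel}
u(t)=u^{\lin}(t)+\int_0^tK_1(t-s)f(s)\dd s.
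\end{align}
Its maximal existence time is $T_{\max}$. A \emph{weak solution} is a function with $u,f\in L^1_{\mathrm{loc}}([0,T)\times\R^n)$ whose extension by zero to $t<0$ satisfies $\ml Lu=f+(u_0+u_1)\delta_{t=0}+u_0\delta'_{t=0}$ in the sense of distributions.
\end{defn}

\subsection{The Dini-type threshold in every dimension}

\begin{theorem}[Small data global in-time existence]\label{Thm-Small}
Let $n\geqslant1$ and $\ml I_F<\infty$. Fix $m\in[1,2]$ with $m<p$. If
\begin{align}\label{Smallness}
\varepsilon:=\|(u_0,u_1)\|_{\ml A_n}+\|u_0\|_{\ell^mH^1}+\|u_1\|_{\ell^mL^2}
\end{align}
is sufficiently small, then $T_{\max}=\infty$ and
\begin{align*}
\|\nabla^ju(t)\|_{L^2}&\lesssim\varepsilon\jt^{-\frac n4-\frac j2}\ \ \text{for}\ \ j\in\{0,1\},\\
\|u(t)-u^{\lin}(t)\|_{L^a}&\lesssim\varepsilon^p\jt^{-\frac n2(1-\frac1a)}\ \ \text{for}\ \ 1\leqslant a\leqslant2.
\end{align*}
If $n\leqslant3$, then also $\|u(t)\|_{L^\infty}\lesssim\varepsilon\jt^{-\frac n2}$.
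\end{theorem}

\begin{remark}
For $n\leqslant3$, smallness in $\ml A_n$ suffices. If $n=1$, take $m=2$. If $n\in\{2,3\}$, take $m=\frac{2n+8}{n+6}<p$ and $\theta=\frac{n+2}{n+4}$. The Gagliardo--Nirenberg inequality on $Q_j$ gives $\|u_0\|_{H^1}\lesssim\|u_0\|_{L^1}^{1-\theta}\|u_0\|_{H^2}^\theta$ and $\|u_1\|_{L^2}\lesssim\|u_1\|_{L^1}^{1-\theta}\|u_1\|_{H^1}^\theta$. By H\"older's inequality in $j$, the first term in \eqref{Smallness} controls the other two.
\end{remark}

In the opposite case we consider data with
\begin{align}\label{Mass}
(u_0,u_1)\in\ml A_n\setminus\{0\}\ \ \text{and}\ \ M_0:=\int_{\R^n}(u_0+u_1)\dd x\geqslant0.
\end{align}
Let $\phi_R(x):=c_nR^{-n}\exp(-\sqrt{1+|x|^2/R^2})$, normalized by $\int\phi_R\dd x=1$.

\begin{theorem}[Growth of global solutions]\label{Thm-Growth}
Let $\ml I_F=\infty$ and assume \eqref{Mass}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\leqslant3$, every global weak solution satisfies $\inf_{|x|\leqslant\sqrt t}u(t,x)\to+\infty$ as $t\to\infty$, after modification on a null set.
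\item If $n\geqslant4$, every global mild solution is unbounded in $H^1$. If moreover $q<\frac{n+1}{n-1}$, then for every sufficiently large $R$,
\begin{align}\label{Average-Growth}
\lim_{t\to\infty}\inf_{|x|\leqslant\sqrt t}\big(\phi_R*u(t)\big)(x)=+\infty.
\end{align}
\end{enumerate}
\end{theorem}

Note that $p<\frac{n+1}{n-1}$. The two theorems put no condition on $F$ near zero beyond Assumption~\ref{Assum}.

\subsection{Blow-up, grow-up and the rate of growth}

\begin{defn}[Regular tail]
We say that $F$ has a \emph{regular tail} if, for large $s$, either $F(s)\lesssim s$ or $F(s)\approx sg(s)$ with a positive nondecreasing function $g$.
\end{defn}

\begin{theorem}[Global in-time existence for arbitrary data]\label{Thm-Global}
Let $\ml K_\infty(F)=\infty$. If $n\geqslant4$, assume that $F$ has a regular tail. Then $T_{\max}=\infty$ for all data in $\ml H_n$.
\end{theorem}

\begin{theorem}[Finite-time blow-up and global grow-up]\label{Thm-Dichotomy}
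Let $\ml I_F=\infty$ and assume \eqref{Mass}. If $n\geqslant4$, assume that $q<\frac{n+1}{n-1}$ and that $F$ has a regular tail. Then
\begin{align*}
T_{\max}<\infty\ \ \Leftrightarrow\ \ \ml K_\infty(F)<\infty.
\end{align*}
If $\ml K_\infty(F)<\infty$, the solution is unbounded on $[0,T_{\max})$ in $L^\infty$ for $n\leqslant3$ and in $L^2$ for $n\geqslant4$, and for $n\leqslant3$ there is no global weak solution. If $\ml K_\infty(F)=\infty$, the solution grows up as in Theorem~\ref{Thm-Growth}.
\end{theorem}

For $n\leqslant2$, the corresponding statements in \cite[Theorems~2.4, 2.7 and~2.10]{Chen} require $F(|\cdot|)\in\ml C^{N_n}$ and, for the alternative, $M_0>0$.

To state the rate, let $Y$ solve
\begin{align}\label{Y}
Y''+Y'=F(Y)\ \ \text{with}\ \ (Y,Y')(0)=(1,0).
\end{align}

\begin{theorem}[Grow-up rate]\label{Thm-Rate}
Under the assumptions of Theorem~\ref{Thm-Dichotomy}, let $\ml K_\infty(F)=\infty$.
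\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\leqslant3$, there is $C>0$ such that
\begin{align}\label{Rate}
Y\big(t-C\sqrt{t+|x|^2}\,\big)\leqslant u(t,x)\leqslant Y(t+C)
\end{align}
whenever $t>C\sqrt{t+|x|^2}$. In particular, $Y^{-1}\big(\inf_{|x|\leqslant\sqrt t}u(t,x)\big)=t+O(\sqrt t)$.
\item The order $\sqrt t$ cannot be improved. If $n\leqslant3$, $F$ is constant on $[1,\infty)$ and the data have compact support, then $u(t,0)\leqslant Y(t-c\sqrt t)$ for some $c>0$ and all large $t$.
\item If $n\geqslant4$ and $F(s)\gtrsim s$ for large $s$, then $\int_1^{\|u(t)\|_{L^2}}(1+P(s))^{-\frac12}\dd s\approx t$ for large $t$.
\end{enumerate}
\end{theorem}

\begin{example}[Logarithmic tails]
In Theorem~\ref{Thm-Rate}\,(i), let $F(s)\sim s(\log s)^\gamma$ with $0<\gamma\leqslant2$. Then $Y'\sim Y(\log Y)^{\gamma/2}$ by \eqref{Scalar-Energy} below. Uniformly for $|x|\leqslant\sqrt t$, we obtain
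\begin{align*}
\log u(t,x)\sim\Big(\frac{2-\gamma}2\,t\Big)^{\frac2{2-\gamma}}\ \ \text{if}\ \ \gamma<2,\qquad
\log\log u(t,x)\sim t\ \ \text{if}\ \ \gamma=2.
\end{align*}
\end{example}

\subsection{Arbitrary tails in dimensions four and higher}

A bounded $F$ has $\ml K_\infty(F)=\infty$. The next result therefore shows that \cite[Theorem~2.7]{Chen}, which is stated in $H^{N_n}\times H^{N_n-1}$, extends to $n=3$ and to no higher dimension.

\begin{theorem}[Blow-up for a bounded nonlinearity]\label{Thm-Counter}
Let $n\geqslant4$. There are a bounded nondecreasing $F\in\ml C^\infty([0,\infty))$, vanishing on $[0,1]$, and data in $H^{N_n}\times H^{N_n-1}$ for which the maximal solution in this space has finite lifespan and is unbounded in $L^\infty$.
\end{theorem}

\begin{remark}\label{Rem-Open}
Two questions remain for $n\geqslant4$. First, we do not know whether the regularity of the tail can be dropped under Assumption~\ref{Assum}. Theorem~\ref{Thm-Counter} does not decide this, because it gives no bound on $F'$ and concerns only the loss of boundedness. Second, for $q\geqslant\frac{n+1}{n-1}$ we exclude bounded global solutions but do not prove blow-up in finite time. For convex $F$, the nonexistence theorem of \cite{EGR} needs no such growth restriction.
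\end{remark}

\section{Global in-time existence and decay for small data}

\subsection{Linear estimates and local theory}

Let $R_j$ be the forward fundamental solution of $\Box^j$, and put $\nu:=\frac{n-1}2$. Since $\ml L=\e^{-t/2}(\Box-\frac14)\e^{t/2}$, the kernel of $K_1$ is the Neumann series $\e^{-t/2}\sum_{j\geqslant0}4^{-j}R_{j+1}$. For $j>\nu$ and $t>0$, Riesz's formula \cite{Riesz} reads
\begin{align*}
R_{j+1}(t,x)=\frac{(t^2-|x|^2)_+^{j-\nu}}{2\pi^\nu4^jj!\,\Gamma(j+1-\nu)}.
\end{align*}
We cut the series at $N:=n+4$ and obtain $K_1(t)h=S(t)h+k(t,\cdot)*h$, where
\begin{align*}
S&:=\e^{-\frac t2}\sum_{j<N}4^{-j}R_{j+1},\\
k&:=\e^{-\frac t2}\Psi(t^2-|x|^2),\qquad
\Psi(\sigma):=\sum_{j\geqslant N}\frac{\sigma_+^{j-\nu}}{2\pi^\nu16^jj!\,\Gamma(j+1-\nu)}.
\end{align*}
Both parts are supported in $\{|x|\leqslant t\}$, and $k\geqslant0$. For $n\leqslant3$ we have $R_1\geqslant0$. Hence $S\geqslant0$, and $K_1(t)$ is convolution with a positive measure of mass $1-\e^{-t}$.

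\begin{lemma}[The diffusive part]
For $i\leqslant1$ and $|\alpha|\leqslant2$,
\begin{align}
|\partial_t^i\partial_x^\alpha k(t,x)|&\lesssim\jt^{-\frac{n+|\alpha|}2}\e^{-\frac{|x|^2}{8\jt}},\label{k-Upper}\\
k(t,x)&\gtrsim t^{-\frac n2}\e^{-\frac{|x|^2}{2t}}\ \ \text{if}\ \ |x|\leqslant t-1.\label{k-Lower}
\end{align}
As $t\to\infty$, we have $t^{\frac n2}k-(4\pi)^{-\frac n2}\e^{-|x|^2/4t}\to0$ and $t^{\frac n2}\partial_tk\to0$ uniformly in $x$.
\end{lemma}

\begin{proof}
The function $\Psi$ is of class $\ml C^3$ and positive on $(0,\infty)$. For $l\leqslant3$, $\Psi^{(l)}(\rho^2)$ differs by finitely many powers of $\rho$ from $(2\pi^\nu)^{-1}(4\rho)^{-\nu-l}I_{-\nu-l}(\rho/2)$, where $I_\mu$ is the modified Bessel function. Since $I_\mu(y)\sim(2\pi y)^{-1/2}\e^y$, we get
\begin{align}\label{Psi}
\Psi^{(l)}(\rho^2)\sim(4\rho)^{-l}(4\pi\rho)^{-\frac n2}\e^{\frac\rho2}\ \ \text{as}\ \ \rho\to\infty.
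\end{align}
For $\rho=\sqrt{t^2-|x|^2}$, the quantity $\frac{t-\rho}2=\frac{|x|^2}{2(t+\rho)}$ lies between $\frac{|x|^2}{4t}$ and $\frac{|x|^2}{2t}$. This gives \eqref{k-Lower}. It also gives \eqref{k-Upper} where $\rho\geqslant\frac t2$. Where $\rho<\frac t2$, the factor $\e^{-(t-\rho)/2}\leqslant\e^{-t/4}$ absorbs all powers of $t$. By \eqref{Psi} and $\partial_tk=\e^{-t/2}(2t\Psi'-\frac12\Psi)$, the two limits are uniform on $|x|\leqslant A\sqrt t$ for each $A$. The rest of the space is controlled by \eqref{k-Upper}.
\end{proof}

For $n\geqslant4$ we put $r:=\frac{2(n+1)}{n-1}$ and let $r'$ be its conjugate exponent. Convolutions with the kernels $S$ and $k$, written without a time argument, are taken in space-time.

\begin{lemma}[The wave part]
For $s\geqslant0$,
\begin{align}\label{S-Energy}
\|S(t)h\|_{H^{s+1}}+\|\partial_tS(t)h\|_{H^s}\lesssim\e^{-\frac t3}\|h\|_{H^s}.
\end{align}
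For $s\in\{0,1\}$ and $1\leqslant a\leqslant\infty$, the same bound holds with $\ell^aH^{s+1}$ and $\ell^aH^s$ in place of $H^{s+1}$ and $H^s$. If $n\geqslant4$ and $h$ is supported in $\ml Q_{z'}$, then
\begin{align}\label{S-Strichartz}
\|S*h\|_{L^r(\ml Q_z)}\lesssim\e^{-\frac{|z-z'|}5}\|h\|_{L^{r'}}.
\end{align}
\end{lemma}

\begin{proof}
The multiplier of $R_j(t)$ is the $j$-fold convolution in time of $\frac{\sin(t|\xi|)}{|\xi|}$, which is $O(\frac{\jt}{1+|\xi|})$ and has a bounded time derivative. This gives \eqref{S-Energy} with the factor $\e^{-t/2}\jt^{2N}$. On one cube, $S(t)h$ depends only on the values of $h$ in $O(\jt^n)$ cubes, so the $\ell^a$ version costs only a further power of $\jt$.

Let $z=(i,j)$ and $z'=(i',j')$. The left side of \eqref{S-Strichartz} vanishes unless $i\geqslant i'$ and $|j-j'|\leqslant i-i'+C$. We apply repeatedly the inequality $\|R_1*h\|_{L^r(\R^{1+n})}\lesssim\|h\|_{L^{r'}(\R^{1+n})}$ of Strichartz \cite{Strichartz}. Only the part of the forward cone over $\ml Q_{z'}$ with $t\leqslant i+1$ is involved, and there $L^r\subset L^{r'}$ with a constant polynomial in $i-i'$. The factor $\e^{-t/2}$ then gives the bound $\e^{-(i-i')/3}$, and $|z-z'|\leqslant\sqrt2(i-i')+C$.
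\end{proof}

Accordingly, we split \eqref{Duhamel} as
\begin{align}\label{Split}
u=v+w\ \ \text{with}\ \ v:=v^{\lin}+k*f\ \ \text{and}\ \ w:=w^{\lin}+S*f.
\end{align}
Here $v^{\lin}(t):=\partial_tk(t,\cdot)*u_0+k(t,\cdot)*(u_0+u_1)$ and $w^{\lin}:=u^{\lin}-v^{\lin}$. For data in $\ml A_n$, the two lemmas and dominated convergence give
\begin{align}\label{v-lin}
|v^{\lin}(t,x)|\lesssim\jt^{-\frac n2}\ \ \text{and}\ \ 
t^{\frac n2}v^{\lin}(t,x)=M_0(4\pi)^{-\frac n2}\e^{-\frac{|x|^2}{4t}}+o(1)
\end{align}
uniformly in $x$. Moreover, $w^{\lin}(t)=O(\e^{-t/3})$ in $H^1$, and also in $L^\infty$ if $n\leqslant3$. For data in $\ml H_n$ and $n\leqslant3$, the same lemmas show that $u^{\lin}$ is bounded.

\begin{lemma}[Local theory]\label{Lem-Local}
Every datum in $\ml H_n$ has a unique maximal mild solution. If $T_{\max}<\infty$, then $u$ is unbounded in $L^\infty$ for $n\leqslant3$, and $(u,u_t)$ is unbounded in $\ml H_n$ for $n\geqslant4$. Mild solutions are weak solutions, and for $n\leqslant3$ every weak solution satisfies \eqref{Duhamel} almost everywhere.
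\end{lemma}

\begin{proof}
For $n\geqslant4$, the map $u\mapsto F(|u|)$ is Lipschitz from bounded subsets of $H^1$ to $L^2$, and the usual fixed-point argument applies.

Let $n\leqslant3$ and suppose first that $F$ is globally Lipschitz. Since $K_1(t)$ has mass at most one, the Picard iteration converges in $\ml C([0,T],L^2\cap\ml C_0)$ for every $T$. The energy estimate gives $u\in\ml C([0,T],H^1)$. Hence $f\in L^\infty([0,T],H^1)$, and a second energy estimate gives the required regularity. For general $F$ we apply this to $F(\min\{s,M\})$ and let $M\to\infty$.

Finally, a distribution supported in $\{t\geqslant0\}$ is the convolution of its image under $\ml L$ with the forward fundamental solution. For $n\leqslant3$ the latter is a positive measure, so its convolution with $f\in L^1_{\mathrm{loc}}$ converges almost everywhere.
\end{proof}

\subsection{Nonlinear estimates: Proof of Theorem~\ref{Thm-Small}}

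By monotonicity, $\ml I_F<\infty$ is equivalent to
\begin{align}\label{Dyadic}
\sum_{l\geqslant0}2^{lp}F(2^{-l})<\infty.
\end{align}
If $n\leqslant3$, we replace $F(s)$ by $F(\min\{s,1\})$ and put $q:=p$. In all cases $F(s)\lesssim s^p+s^q$ and $H^1\subset L^{2q}$. Let $\gamma_a:=\frac n2(1-\frac1a)$ and
\begin{align*}
\|u\|_X:=\sup_{t\geqslant0}\ \sup_{m\leqslant a\leqslant\infty}\jt^{\gamma_a}\|u(t)\|_{\ell^aH^1}.
\end{align*}
We first estimate the source for any $u$ with $\delta:=\|u\|_X\leqslant1$.

\step{Step 1. The source.}
Sobolev's inequality gives $\|f\|_{L^2(Q_j)}\lesssim\|u\|_{H^1(Q_j)}^p$. Since $p>m$,
\begin{align}\label{Source-a}
\|f(t)\|_{\ell^aL^2}\lesssim\|u(t)\|_{\ell^{ap}H^1}^p\leqslant\delta^p\jt^{-1-\gamma_a}\ \ \text{for}\ \ 1\leqslant a\leqslant\infty.
\end{align}
For $a=1$ this bound is not integrable, and we use \eqref{Dyadic} instead. For $b\in\{m,2q\}$ we have $\|u(t)\|_{L^b}^b\lesssim\delta^b\jt^{-\frac n2(b-1)}$, and $\frac n2(m-1)<1<\frac n2(2q-1)$. Apply Chebyshev's inequality with $b=m$ for $t\leqslant(\delta/s)^{2/n}$, and with $b=2q$ for larger $t$. The result is
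\begin{align*}
\big|\{(t,x):|u(t,x)|>s\}\big|\lesssim(\delta/s)^p\ \ \text{for}\ \ s>0.
\end{align*}
Summing over the dyadic levels below $1$ and using $F(s)\lesssim s^{2q}$ above $1$, we get
\begin{align}\label{Source-1}
\int_0^\infty\|f(t)\|_{L^1}\dd t\lesssim\delta^p\sum_{l\geqslant0}2^{lp}F(2^{-l})+\delta^{2q}\lesssim\delta^p.
\end{align}

\step{Step 2. The Duhamel term.}
By \eqref{k-Upper} and Young's inequality on $\mathbb Z^n$, for $j\leqslant2$,
\begin{align*}
\|\nabla^jk(t,\cdot)*h\|_{\ell^aL^2}\lesssim\jt^{-\frac j2}\min\big\{\jt^{-\gamma_a}\|h\|_{L^1},\|h\|_{\ell^aL^2}\big\}.
\end{align*}
We use the first bound with \eqref{Source-1} for source times in $[0,\frac t2]$, and the second with \eqref{Source-a} on $[\frac t2,t]$. For $S*f$ we use \eqref{S-Energy} and \eqref{Source-a}. Thus the Duhamel term $G[u]:=k*f+S*f$ satisfies
\begin{align}\label{G}
\|\nabla^jG[u](t)\|_{\ell^aL^2}\lesssim\delta^p\jt^{-\gamma_a-\frac j2}\ \ \text{for}\ \ j\in\{0,1\},\ 1\leqslant a\leqslant\infty.
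\end{align}
In the same way, $u^{\lin}$ satisfies \eqref{G} for $a\geqslant m$ with $\varepsilon$ in place of $\delta^p$.

\step{Step 3. Conclusion.}
For small $\varepsilon$, the map $u\mapsto u^{\lin}+G[u]$ preserves a ball $\{\|u\|_X\leqslant C\varepsilon\}$. The Picard iterates are therefore bounded in $H^1=\ell^2H^1$, and $u\mapsto F(|u|)$ is Lipschitz into $L^2$ on this bounded set. Hence they converge in $\ml C([0,T],H^1)$ for every $T$. The limit lies in the ball by Fatou's lemma. Since $\|h\|_{L^a}\leqslant\|h\|_{\ell^aL^2}$ for $a\leqslant2$, the first two decay estimates follow from \eqref{G}.

It remains to treat $L^\infty$ for $n\leqslant3$. If $n=1$, then $\ell^\infty H^1\subset L^\infty$. If $n\in\{2,3\}$, then $\|f(t)\|_{\ell^\infty H^1}\lesssim\|u(t)\|_{\ell^\infty H^1}\lesssim\varepsilon\jt^{-n/2}$. So \eqref{S-Energy} with $s=1$ bounds $w$ in $\ell^\infty H^2$ by $C\varepsilon\jt^{-n/2}$, and Step~2 with $j\leqslant2$ does the same for $v$. Thus $\|u(t)\|_{L^\infty}\lesssim\varepsilon\jt^{-n/2}$. For small $\varepsilon$ the truncation of $F$ has no effect, and $u$ is the solution of Lemma~\ref{Lem-Local}.\qed

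\section{Growth of global solutions when the Dini-type integral diverges}\label{Sec-Growth}

In this section $\ml I_F=\infty$, the data satisfy \eqref{Mass}, and we are in one of three cases:
\begin{enumerate}[label=(\alph*)]
\item $n\leqslant3$ and $u$ is a global weak solution;
\item $n\geqslant4$, $u$ is a global mild solution and $q<\frac{n+1}{n-1}$;
\item $n\geqslant4$ and $u$ is a global mild solution that is bounded in $H^1$.
\end{enumerate}
Constants may depend on $u$.

\subsection{The mass produced by the source}

We define
\begin{align*}
Z(T):=\int_0^T\int_{|y|\leqslant T}\e^{-\frac{|y|^2}T}f(s,y)\dd y\dd s\ \ \text{and}\ \ \zeta(T):=T^{-\frac n2}Z(T).
\end{align*}
Since $\ml I_F=\infty$, we have $F>0$ on $(0,\infty)$. The data are nonzero, so $f\not\equiv0$. As $Z$ is nondecreasing, it follows that $\zeta(T)\gtrsim T^{-n/2}$ for large $T$.

\begin{lemma}[Lower bound from early sources]
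There is $c_0>0$ such that, for large $T$, $3T\leqslant t\leqslant4T$ and $|x|\leqslant3\sqrt T$,
\begin{align}\label{Early}
\int_0^T\big(k(t-s,\cdot)*f(s)\big)(x)\dd s\geqslant3c_0\zeta(T)\ \ \text{and}\ \ v(t,x)\geqslant2c_0\zeta(T).
\end{align}
In case \textup{(a)} we have, almost everywhere in this region,
\begin{align}\label{Reserved}
u(t,x)\geqslant c_0\zeta(T)+\int_T^t\big(K_1(t-s)f(s)\big)(x)\dd s.
\end{align}
\end{lemma}

\begin{proof}
For $s\leqslant T$ and $|y|\leqslant T$ we have $2T\leqslant t-s\leqslant4T$ and $|x-y|\leqslant t-s-1$. So \eqref{k-Lower} gives $k(t-s,x-y)\gtrsim T^{-n/2}\e^{-|y|^2/T}$, which is the first claim. By \eqref{v-lin} and $M_0\geqslant0$, we have $v^{\lin}\geqslant-o(T^{-n/2})\geqslant-c_0\zeta(T)$. In case (a) we use in addition $S\geqslant0$ and $w^{\lin}=O(\e^{-T})$.
\end{proof}

\subsection{A dichotomy at the diffusion scale}

\begin{lemma}[The source on a unit cube]\label{Lem-Cube}
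In cases \textup{(b)} and \textup{(c)} there is $\sigma\geqslant1$ such that, for every $\epsilon>0$ and every measurable subset $E$ of a cube $\ml Q_z\subset\{t\geqslant0\}$,
\begin{align*}
\|f\|_{L^{r'}(E)}\leqslant\epsilon\|u\|_{L^r(E)}+C_\epsilon\big(\|f\|_{L^1(E)}+\|f\|_{L^1(E)}^\sigma\big).
\end{align*}
\end{lemma}

\begin{proof}
We have $f\lesssim|u|^\kappa$ with $\kappa=1$ where $|u|\leqslant1$, and with $\kappa=q$ elsewhere. Note that $q<r-1$. On each of the two sets, interpolation between $L^1$ and $L^{r/\kappa}$ gives
\begin{align*}
\|f\|_{L^{r'}}\lesssim\|f\|_{L^1}^{1-\theta}\|u\|_{L^r}^{\kappa\theta}\ \ \text{with}\ \ \theta:=\frac1{r-\kappa}<1.
\end{align*}
In case (b) we have $\kappa<\frac r2$, that is, $\kappa\theta<1$. Young's inequality gives the claim, with the exponent $\frac{1-\theta}{1-\kappa\theta}\geqslant1$ on $\|f\|_{L^1}$. In case (c) the norms $\|u\|_{L^r(\ml Q_z)}$ are bounded. We may then replace $\kappa\theta$ by $\theta$ and take $\sigma=1$.
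\end{proof}

\begin{prop}[Mass recursion]\label{Prop-Recursion}
There are an integer $\lambda\geqslant5$ and $c_1>0$ with the following property. For all $A,K\geqslant1$ and all sufficiently large integers $T$ with $\zeta(T)\leqslant A$,
\begin{align}\label{Recursion}
Z(\lambda T)\geqslant\min\Big\{KZ(T),\ Z(T)+c_1T^{\frac n2+1}F\big(c_0\zeta(T)\big)\Big\}.
\end{align}
\end{prop}

\begin{proof}
Let $\ml P$ be the set of $z$ with $\ml Q_z\subset[3T,4T]\times B_{\sqrt T}$, so that $\#\ml P\approx T^{\frac n2+1}$. The second alternative holds as soon as $u\geqslant c_0\zeta(T)$ on a quarter of the union of these cubes. In case (a) this follows from \eqref{Reserved}. In cases (b) and (c) we prove it under the assumption $Z(\lambda T)\leqslant KZ(T)$.

\step{Step 1. Localization and absorption.}
The truncated cone $\ml C:=\{0\leqslant t\leqslant4T,\ |x|\leqslant5T-t\}$ contains the cubes of $\ml P$ and the backward light cone of each of its points. Let $\tilde f:=f1_{\ml C}$, and define $\tilde v,\tilde w$ by \eqref{Split} with $\tilde f$ in place of $f$. They agree with $v,w$ on $\ml C$. For $z=(i,j)$ with $0\leqslant i<4T$, put
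\begin{align*}
\mathsf v_z:=\|\tilde v\|_{L^r(\ml Q_z)},\qquad\mathsf w_z:=\|\tilde w\|_{L^r(\ml Q_z)},\qquad\mathsf m_z:=\|\tilde f\|_{L^1(\ml Q_z)},
\end{align*}
and extend these sequences by zero. They are bounded, because $\tilde f$ is a compactly supported $L^2$ function. Let $\omega_\beta(z):=\e^{-\beta|z|}$. By \eqref{S-Strichartz} and Lemma~\ref{Lem-Cube} with $E=\ml Q_z\cap\ml C$,
\begin{align*}
\mathsf w\leqslant C\e^{-\frac{|i|}3}+C\omega_{1/5}*\big[\epsilon(\mathsf v+\mathsf w)+C_\epsilon(\mathsf m+\mathsf m^\sigma)\big].
\end{align*}
We convolve with $\omega_{1/10}$ and use $\omega_{1/10}*\omega_{1/5}\lesssim\omega_{1/10}$. For small $\epsilon$ the term containing $\mathsf w$ is absorbed. With $\beta:=\frac1{10\sigma}$ we have $\omega_{1/10}*\mathsf m^\sigma\leqslant(\omega_\beta*\mathsf m)^\sigma$. Hence
\begin{align}\label{w-Bound}
\mathsf w_z\leqslant C\e^{-\frac{|i|}{20}}+C\epsilon\,\mathsf V_z+C_\epsilon(\mathsf M_z+\mathsf M_z^\sigma),
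\ \ \text{where}\ \ \mathsf V:=\omega_\beta*\mathsf v,\ \ \mathsf M:=\omega_\beta*\mathsf m.
\end{align}

\step{Step 2. Averaging over $\ml P$.}
For $t\leqslant4T$, both $\tilde f$ and $k*\tilde f$ vanish when $|x|>9T$. If $z\in\ml P$ and $|j'|\leqslant10T$, then $|j'|^2\leqslant2T+22T|j-j'|$. Therefore, with $b:=\beta/44$,
\begin{align*}
\sum_{z\in\ml P}\omega_\beta(z-z')\lesssim\e^{-\frac{b|j'|^2}T}\ \ \text{for}\ \ z'=(i',j'),\ |j'|\leqslant10T.
\end{align*}
Next, let $0\leqslant s\leqslant4T$ and $y\in\R^n$. By \eqref{k-Upper}, the supremum of $k(\cdot-s,\cdot-y)$ over $\ml Q_{z'}$ is $O(\tau^{-n/2}\e^{-c|j'-y|^2/\tau})$, where $\tau:=1+(i'-s)_+\leqslant5T$. One half of this Gaussian bounds the sum over $j'$. The other half is combined with $|y|^2\leqslant2|j'|^2+2|j'-y|^2$. If $\lambda$ is large in terms of $b$ and $c$, we obtain
\begin{align*}
\sum_{0\leqslant i'<4T}\ \sum_{j'}\e^{-\frac{b|j'|^2}T}\sup_{\ml Q_{z'}}k(\cdot-s,\cdot-y)\lesssim T\e^{-\frac{|y|^2}{\lambda T}}.
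\end{align*}
We fix such a $\lambda\geqslant\max\{5,2/b\}$. The term $v^{\lin}$ contributes $O(T^{-n/2})$ to each $\mathsf V_z$ with $z\in\ml P$. Thus
\begin{align*}
\sum_{z\in\ml P}\mathsf M_z\lesssim Z(\lambda T)\ \ \text{and}\ \ \sum_{z\in\ml P}\mathsf V_z\lesssim T+TZ(\lambda T)\lesssim TZ(\lambda T).
\end{align*}

\step{Step 3. Smallness of the wave part.}
By $Z(\lambda T)\leqslant KZ(T)$ and Chebyshev's inequality, at least half of the $z\in\ml P$ satisfy
\begin{align*}
\mathsf V_z\leqslant CK\zeta(T)\ \ \text{and}\ \ \mathsf M_z\leqslant CKT^{-1}\zeta(T).
\end{align*}
For large $T$ the last bound is at most one, because $\zeta(T)\leqslant A$. For these $z$, \eqref{w-Bound} becomes
\begin{align*}
\mathsf w_z\leqslant C\e^{-\frac T{10}}+\big(C\epsilon K+C_\epsilon KT^{-1}\big)\zeta(T).
\end{align*}
We choose $\epsilon$ small in terms of $K$, and then $T$ large. Since $\zeta(T)\gtrsim T^{-n/2}$, this gives $\mathsf w_z\leqslant\frac12c_0\zeta(T)$. Hence $|w|\leqslant c_0\zeta(T)$ on at least half of $\ml Q_z$, and there $u\geqslant c_0\zeta(T)$ by \eqref{Early}.
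\end{proof}

\begin{lemma}[Divergence of $\zeta$]\label{Lem-Zeta}
We have $\zeta(T)\to\infty$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Put $T_j:=\lambda^j$, $Z_j:=Z(T_j)$, $\zeta_j:=\zeta(T_j)$ and $b:=\lambda^{n/2}$. Since $Z$ is nondecreasing, we have $\zeta_{j+1}\geqslant\zeta_j/b$, and it suffices to prove $\zeta_j\to\infty$. For each $A$ and all large $j$ with $\zeta_j\leqslant A$, \eqref{Recursion} with $K=2b$ reads
\begin{align*}
Z_{j+1}\geqslant Z_j\min\{2b,1+\kappa_j\},\qquad
\kappa_j:=c_1T_j\frac{F(c_0\zeta_j)}{\zeta_j}=c_1Z_j^{\frac2n}\frac{F(c_0\zeta_j)}{\zeta_j^p}.
\end{align*}

Suppose that $\liminf\zeta_j=0$. Fix a large $j_*$. For large $l$, let $j=j(l)\geqslant j_*$ be the first index with $\zeta_{j+1}\leqslant b^{-l-1}$. Then $b^{-l-1}<\zeta_j\leqslant b^{-l}$, so the indices $j(l)$ are distinct. Also $Z_{j+1}<bZ_j$, which forces $1+\kappa_j<b$ and $Z_{j+1}\geqslant(1+\kappa_j)Z_j$. Hence
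\begin{align*}
Z_j^{-\frac2n}-Z_{j+1}^{-\frac2n}\gtrsim\kappa_jZ_j^{-\frac2n}\gtrsim b^{lp}F(c_0b^{-l-1}).
\end{align*}
The left sides have a finite sum, while the right sides do not, since $\ml I_F=\infty$. This is a contradiction.

Thus $\liminf\zeta_j>0$, and for each $A$ we have $\kappa_j\geqslant2b$ for all large $j$ with $\zeta_j\leqslant A$. For these $j$ we get $\zeta_{j+1}\geqslant2\zeta_j$. So the sequence eventually exceeds $A$ and then stays above $A/b$. Since $A$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Positivity after averaging: Proof of Theorem~\ref{Thm-Growth}}

\begin{lemma}[Slowly varying weights]\label{Lem-Weight}
There is $t_1>0$ such that, for all large $R$, we have $K_1(t)\phi_R\geqslant0$ for $t\geqslant0$ and $K_1(t)\phi_R\geqslant\frac12k(t,\cdot)*\phi_R$ for $t\geqslant t_1$.
\end{lemma}

\begin{proof}
Let $\phi:=\phi_R$ with $R\geqslant24$. Then $|\partial^\alpha\phi|\lesssim R^{-|\alpha|}\phi$ and $\phi(x-y)\leqslant\e^{|y|/R}\phi(x)$. Finite propagation, \eqref{S-Energy} and Sobolev's inequality give
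\begin{align*}
|S(t)h(x)|\lesssim\e^{-\frac t3}\jt^{\frac n2}\max_{|\alpha|\leqslant n}\sup_{|y|\leqslant t+2}|\partial^\alpha h(x-y)|.
\end{align*}
Hence $|S(t)\phi|\lesssim\e^{-t/4}\phi$. On the other hand, $k(t,\cdot)*\phi\gtrsim t^{-n/2}\phi$ for $t\geqslant2$ by \eqref{k-Lower}. This proves the second claim with $t_1$ independent of $R$. For $t\leqslant t_1$, the same bounds give $|K_1(t)\Delta\phi|\lesssim R^{-2}\phi$. Therefore
\begin{align*}
K_1(t)\phi=(1-\e^{-t})\phi+\int_0^t(1-\e^{-(t-s)})K_1(s)\Delta\phi\dd s\geqslant(1-\e^{-t}-CR^{-2}t)\phi,
\end{align*}
which is nonnegative for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Growth}]
Part (i) follows from \eqref{Reserved} and Lemma~\ref{Lem-Zeta}. In cases (b) and (c), take $t=4T$ and convolve \eqref{Duhamel} with $\phi_R$. By Lemma~\ref{Lem-Weight} and \eqref{Early}, for large $T$ and $|x|\leqslant2\sqrt T$,
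\begin{align*}
\big(\phi_R*u(t)\big)(x)\geqslant-C+\frac12\Big(\phi_R*\int_0^Tk(t-s,\cdot)*f(s)\dd s\Big)(x)\geqslant-C+c_0\zeta(T).
\end{align*}
This proves \eqref{Average-Growth}. Since $|\phi_R*u|\lesssim\|u\|_{L^2}$, it also shows that case (c) cannot occur.
\end{proof}

\section{The Keller--Osserman criterion and the grow-up rate}

\subsection{The scalar equation}

The first assertions of the next lemma are contained in \cite[Proposition~5.2]{Chen}.

\begin{lemma}[Scalar comparison]\label{Lem-Scalar}
Let $G\geqslant0$ be nondecreasing and locally Lipschitz, let $A>0$ and $G(A)>0$, and put $\Pi(s):=\int_A^sG(r)\dd r$. Let $y$ be the maximal solution of $y''+y'=G(y)$, $(y,y')(0)=(A,0)$, with lifespan $\tau_*$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $y\to\infty$ at $\tau_*$, and $\tau_*<\infty$ if and only if $\ml K_\infty(G)<\infty$. In that case $\int_0^{\tau_*}G(y)\dd t=\infty$.
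\item We have $y',y''\geqslant0$. If $\Pi(s)\gtrsim s^2$ for large $s$, then $y'\approx\sqrt{\Pi(y)}$ for large $y$.
\item If a continuous function $\eta\geqslant0$ satisfies $\eta(t)\geqslant A+\int_0^t(1-\e^{-(t-s)})G(\eta(s))\dd s$, then $\eta\geqslant y$. The same holds with both inequalities reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
From $y'(t)=\int_0^t\e^{-(t-s)}G(y(s))\dd s$ we get $0\leqslant y'\leqslant G(y)$, so $y''\geqslant0$ and $y\to\infty$. The energy identity is $\frac12(y')^2+\int_0^t(y')^2\dd s=\Pi(y)$. As $y'$ is nondecreasing, it gives
\begin{align}\label{Scalar-Energy}
\tfrac12(y')^2\leqslant\Pi(y)\leqslant\tfrac12(y')^2+yy'.
\end{align}
This proves (ii), and it shows that $\tau_*=\infty$ if $\ml K_\infty(G)=\infty$. If $\ml K_\infty(G)<\infty$, then $\int_{s/2}^s\Pi^{-1/2}\dd r\to0$, so $\Pi(s)/s^2\to\infty$. Then (ii) gives $\tau_*<\infty$, and $\int_0^tG(y)\dd s=y'+y-A\to\infty$. Part (iii) follows from Gronwall's inequality for the positive part of the difference, since $y$ satisfies the integral relation with equality.
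\end{proof}

\subsection{Global existence: Proof of Theorem~\ref{Thm-Global}}

Let $n\leqslant3$ and $A:=1+\sup|u^{\lin}|$. Positivity of $K_1$ gives
\begin{align}\label{Upper}
\|u(t)\|_{L^\infty}\leqslant A+\int_0^t(1-\e^{-(t-s)})F\big(\|u(s)\|_{L^\infty}\big)\dd s.
\end{align}
So $\|u(t)\|_{L^\infty}\leqslant y(t)$, where $y$ is the global solution from Lemma~\ref{Lem-Scalar} with $G=F$, or $y\equiv A$ if $F(A)=0$. Lemma~\ref{Lem-Local} gives $T_{\max}=\infty$.

Let $n\geqslant4$. Put $g:=1$ if $F(s)\lesssim s$. In either case we may take $g$ positive and nondecreasing on $(0,\infty)$, and constant on $(0,1]$. Then $F(s)\lesssim sg(s)$ for all $s$. In the second case of the definition, $s^2g(s/2)\lesssim P(s)\lesssim s^2g(s)$ for large $s$. Hence, in both cases,
\begin{align}\label{Phi}
\ml K_\infty(F)=\infty\ \ \Leftrightarrow\ \ \Phi(s):=\int_1^s\frac{\dd r}{r\sqrt{g(r)}}\to\infty\ \ \text{as}\ \ s\to\infty.
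\end{align}
Let $\delta:=1+\frac4n-q>0$. We split at an amplitude $\Lambda\geqslant1$ and use the Gagliardo--Nirenberg inequality for $\|u\|_{L^{2+4/n}}$. This gives
\begin{align*}
\int_{\R^n}P(|u|)\dd x\lesssim g(\Lambda)\|u\|_{L^2}^2+\Lambda^{-\delta}\|u\|_{L^2}^{\frac4n}\|\nabla u\|_{L^2}^2.
\end{align*}
Take $\Lambda:=\eta^M$, where $\eta(t):=C_1+\|u(t)\|_{L^2}$ and $M\geqslant1$ satisfies $M\delta\geqslant1+\frac4n$. For large $C_1$, the last term is absorbed in the energy inequality $\|u_t\|_{L^2}^2+\|\nabla u\|_{L^2}^2\leqslant C+2\int P(|u|)\dd x$. We obtain
\begin{align}\label{Energy}
\|u_t\|_{L^2}^2+\|\nabla u\|_{L^2}^2\lesssim\eta^2g(\eta^M).
\end{align}
Since $\eta'\leqslant\|u_t\|_{L^2}$, the derivative of $\Phi(\eta^M)$ is bounded above, and so
\begin{align}\label{L2-Upper}
\Phi(\eta(t))\leqslant\Phi(\eta(t)^M)\lesssim\jt.
\end{align}
By \eqref{Phi} and \eqref{Energy}, $(u,u_t)$ is bounded in $\ml H_n$ on bounded time intervals. Thus $T_{\max}=\infty$.\qed

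\subsection{Finite-time blow-up: Proof of Theorem~\ref{Thm-Dichotomy}}

If $\ml K_\infty(F)=\infty$, Theorems~\ref{Thm-Global} and~\ref{Thm-Growth} apply. Let $\ml K_\infty(F)<\infty$. It suffices to exclude global solutions. The unboundedness of the norms then follows from Lemma~\ref{Lem-Local} and \eqref{Energy}, whose proof did not use $\ml K_\infty(F)=\infty$.

Let $n\leqslant3$ and let $u$ be a global weak solution. The solution $Y$ of \eqref{Y} has a finite lifespan $\tau_*$. By Lemma~\ref{Lem-Zeta}, we can choose a large $T\geqslant(\tau_*+1)^2$ with $c_0\zeta(T)\geqslant1$. On the cone $\{0\leqslant t<\tau_*,\ |x|\leqslant\tau_*+1-t\}$, \eqref{Reserved} gives
\begin{align*}
u(3T+t,x)\geqslant1+\int_0^t\big(K_1(t-s)f(3T+s)\big)(x)\dd s.
\end{align*}
The right side involves only values in this cone. Put $Y_0:=1$ and $Y_{l+1}(t):=1+\int_0^t(1-\e^{-(t-s)})F(Y_l(s))\dd s$. By induction, $u(3T+t,x)\geqslant Y_l(t)$ almost everywhere in the cone, and $Y_l$ increases to $Y$. By Lemma~\ref{Lem-Scalar}\,(i), $f$ is not integrable on $[3T,3T+\tau_*]\times B_1$. This contradicts the definition of a weak solution.

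Let $n\geqslant4$ and let $u$ be a global mild solution. We have $F(s)\approx sg(s)$ for $s\geqslant1$, and we normalize $g$ so that $sg(s)\leqslant F(s)$ there. The function
\begin{align*}
G(s):=\frac14\int_1^{\max\{s,1\}}g(r)\dd r
\end{align*}
is convex and nondecreasing on $\R$, and $g(1)(s-1)\leqslant4G(s)\leqslant F(s)$ for $s\geqslant0$. Choose $R$ so large that \eqref{Average-Growth} holds and $|\Delta\phi_R|\leqslant\frac12g(1)\phi_R$. By Jensen's inequality, $J(t):=\int u(t)\phi_R\dd x$ satisfies
\begin{align*}
J''+J'\geqslant\int_{\R^n}\Big(F(|u|)-\tfrac12g(1)|u|\Big)\phi_R\dd x\geqslant2G(J)-\tfrac12g(1).
\end{align*}
The right side is at least $G(J)$ when $J\geqslant3$. Since $J\to\infty$, there is $t_0$ with $J'(t_0)\geqslant0$ and $J\geqslant3$ on $[t_0,\infty)$. Lemma~\ref{Lem-Scalar} with $A=3$ yields
\begin{align}\label{Kaplan}
J(t_0+t)\geqslant y(t)\ \ \text{and}\ \ y'\gtrsim y\sqrt{g(y/4)}\ \ \text{for large}\ \ y,
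\end{align}
because $\Pi(s)\gtrsim s^2g(s/4)$ for large $s$. By \eqref{Phi}, $y$ blows up in finite time. This is a contradiction.\qed

\subsection{The rate: Proof of Theorem~\ref{Thm-Rate}}

We begin with (i). Choose $C$ with $Y(C)\geqslant A$, where $A$ is the constant in \eqref{Upper}. Since $Y'(C)\geqslant0$, Lemma~\ref{Lem-Scalar}\,(iii) gives the upper bound in \eqref{Rate}.

\step{Step 1. A subsolution outside a compact set.}
Let $D:=2(Y(1)+1)/Y'(1)$ and
\begin{align*}
\Theta(\theta):=\begin{cases}Y(\theta)&\text{if}\ \ \theta\geqslant1,\\
-1+(Y(1)+1)\big(1+\frac{\theta-1}D\big)_+^2&\text{if}\ \ \theta<1.\end{cases}
\end{align*}
This function is locally $\ml C^{1,1}$, nondecreasing and convex, and $\Theta'\leqslant D\Theta''$ for $\theta<1$. With $\Lambda:=2+D$, we put
\begin{align*}
\rho:=\sqrt{4n(t+1)+|x|^2},\qquad\theta:=t-\Lambda\rho,\qquad\underline u:=\Theta(\theta).
\end{align*}
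Then $\underline u+1$ vanishes near $t=0$ and has compact support on bounded time intervals. We have $\rho_t=2n/\rho$, $\rho_{tt}=-4n^2/\rho^3\geqslant-n/\rho$ and $\Delta\rho\leqslant n/\rho$. So $\ml L\rho\geqslant0$ and $\ml L\theta\leqslant1$. Therefore
\begin{align*}
\ml L\underline u\leqslant(\theta_t^2-|\nabla\theta|^2)\Theta''(\theta)+\Theta'(\theta).
\end{align*}
For large $\rho$ we have $0\leqslant\theta_t\leqslant1$. If also $\theta\geqslant1$, the right side is at most $Y''+Y'=F(\underline u)$. If $\theta<1$, then $t<1+\Lambda\rho$, so $|x|/\rho\to1$ as $\rho\to\infty$. Hence $|\nabla\theta|^2\geqslant1+D$ for large $\rho$, and the right side is nonpositive. Thus there is a nonnegative $h\in\ml C_c^\infty(\R^{1+n})$ such that
\begin{align*}
\ml L\underline u\leqslant F(\underline u_+)+h\ \ \text{almost everywhere in}\ \ \{t>0\}.
\end{align*}

\step{Step 2. Comparison.}
By \eqref{k-Upper} and \eqref{S-Energy}, there is $t_2$ with $\int_0^tK_1(t-s)h(s)\dd s\leqslant\frac12$ for $t\geqslant t_2$. Choose $T$ so large that $u\geqslant u^{\lin}\geqslant-\frac12$ for $t\geqslant T$. By Theorem~\ref{Thm-Growth}\,(i), we can increase $T$ so that $u(T+t,x)\geqslant\underline u(t,x)$ for $0\leqslant t\leqslant t_2$ and all $x$. For $t\geqslant t_2$, Duhamel's formula and positivity of $K_1$ give
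\begin{align*}
\underline u(t)-u(T+t)\leqslant\int_0^tK_1(t-s)\big[F(\underline u_+(s))-F(|u(T+s)|)\big]\dd s.
\end{align*}
On bounded time intervals the bracket is at most $C(\underline u(s)-u(T+s))_+$. Gronwall's inequality yields $u(T+t,x)\geqslant\underline u(t,x)$ for all $t\geqslant0$. If $C$ is large and $t>C\sqrt{t+|x|^2}$, then $t\geqslant T$ and $\theta(t-T,x)\geqslant1+t-C\sqrt{t+|x|^2}$. This proves (i).

\step{Step 3. Parts (ii) and (iii).}
In (ii) we have $Y(t)=F(1)t+O(1)$, and $f(s)\leqslant F(1)1_{B_{R+s}}$ for some $R$ by finite propagation. The mass of $S(t)$ tends to zero. So \eqref{k-Upper} gives $\epsilon>0$ such that $(K_1(t-s)1_{B_{R+s}})(0)\leqslant\frac12$ for large $t$ and $s\leqslant\epsilon\sqrt t$. Hence
\begin{align*}
u(t,0)\leqslant C+F(1)\big(t-\tfrac\epsilon2\sqrt t\,\big)\leqslant Y\big(t-\tfrac\epsilon4\sqrt t\,\big)\ \ \text{for large}\ \ t.
\end{align*}
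In (iii) we have $F(s)\approx sg(s)$ for large $s$, so the integral is comparable to $\Phi(\|u(t)\|_{L^2})$. The upper bound is \eqref{L2-Upper}. The proof of \eqref{Kaplan} did not use the convergence of $\ml K_\infty(F)$, so the lower bound follows from \eqref{Kaplan} and $J\lesssim\|u\|_{L^2}$.\qed

\appendix

\section{Construction of the counterexample}

Let $n\geqslant4$ and $X:=H^{N_n}\times H^{N_n-1}$, so that $\frac{n+1}2\leqslant N_n\leqslant\frac n2+1$. For smooth $F$ vanishing near zero we use the standard local theory in $X$; see \cite{Sogge}. The equation can be solved in both time directions, and solutions continue while they are bounded. On compact existence intervals they depend locally Lipschitz continuously on the data. Smoothness is preserved, and the speed of propagation is one.

Suppose that Theorem~\ref{Thm-Counter} is false. Then all solutions are global whenever $F$ is smooth, bounded, nondecreasing and zero on $[0,1]$. We call such an $F$, together with data $d=(u_0,u_1)\in\ml C_c^\infty\times\ml C_c^\infty$, \emph{admissible at level $a\geqslant1$} if $F$ is constant on $[a,\infty)$, $\|u_0\|_{L^\infty}<1$ and $\sup_{0\leqslant t<1}\|u(t)\|_{L^\infty}>a$.

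\begin{prop}[Raising the level]\label{Prop-Level}
Let $(F,d)$ be admissible at level $a$, and let $\epsilon>0$. There is a pair $(\tilde F,\tilde d)$, admissible at level $a+1$, such that $\tilde F=F$ on $[0,a]$, $0\leqslant\tilde F-F\leqslant\epsilon$ and $\|\tilde d-d\|_X\leqslant\epsilon$.
\end{prop}

\begin{proof}
We perturb the data so that $|u|$ crosses a new level exactly along a piece of a backward light cone. A small steep step of $F$ at that level then emits a wave which focuses at the vertex.

\step{Step 1. A stationary maximum.}
Let $T_1\in(0,1)$ be the first time at which $\|u\|_{L^\infty}$ reaches a fixed level in $(a,a+\frac12)$, and let this happen at $x_1$. Since $H^{N_n-1}\not\subset L^\infty$, we can add to $u_t(T_1)$ a test function of arbitrarily small norm so that $\partial_t|u|(T_1,x_1)<0$. Solving backward changes $d$ arbitrarily little. The maximum $M$ of the new $|u|$ over $[0,T_1]\times\R^n$ lies in $(a,a+\frac12)$ and is attained at a time $T\in(0,T_1)$. We translate the maximum point to the origin, multiply $u$ by a sign $\varsigma$, and put $\tau:=T_1-T$. Then
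\begin{align*}
\ml Lu=\varsigma F(|u|),\qquad|u|\leqslant M=u(0,0)\ \ \text{on}\ \ [-T,\tau]\times\R^n,\qquad\nabla_{t,x}u(0,0)=0.
\end{align*}

\step{Step 2. An exact local solution.}
Let $\ell>0$ be small, and put $\delta:=\ell^{3/2}$ and $\Omega_R:=\{|t|+|x|\leqslant R\ell\}$. Let $\varrho:=|x-\tau e_1|$, $\xi:=t+\varrho-\tau$ and $\xi':=t-\varrho+\tau$. On functions of $(\xi,\xi')$ near the origin, $\ml L$ is a hyperbolic operator in characteristic coordinates with smooth coefficients. Solving two Goursat problems, we find smooth functions $\rho_0,\rho_1$ near the origin with
\begin{align*}
\ml L\rho_0=\varsigma F(M),\ \ \rho_0=O(\xi\xi'),\qquad\ml L\rho_1=0,\ \ \rho_1=\xi+O(\xi\xi').
\end{align*}
Fix an even $h\in\ml C_c^\infty(-2,2)$ with $0\leqslant h\leqslant1$ and $h=1$ on $[-1,1]$. Let $g(t,y)$ solve $g_{tt}-g_{yy}=\frac14g$ on $\R^{1+1}$ with data $(1-h(y/\ell),0)$. Iterating d'Alembert's formula shows that $g\geqslant0$. With the normalized measure on the unit sphere, put
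\begin{align*}
\psi(t,x):=\e^{-\frac t2}\int g(t,x\cdot\omega)\dd\omega\ \ \text{and}\ \ U(t,x):=\int h(t+x\cdot\omega)\dd\omega.
\end{align*}
Then $\ml L\psi=0$, $\psi\geqslant0$ and $\psi=0$ on $\Omega_1$. Moreover, $\psi(\ell\,\cdot)\to1-U$ in $\ml C^\infty_{\mathrm{loc}}$ as $\ell\to0$. We define
\begin{align*}
u_*:=\sigma-\delta\psi+\rho_0+\ell^{\frac34}\rho_1\ \ \text{with}\ \ \sigma:=M+\delta.
\end{align*}
For fixed $R\geqslant1$ and small $\ell$, we have $u_*>a$ on $\Omega_{2R}$, so $u_*$ solves $\ml Lu_*=\varsigma F(|u_*|)$ there. On this set, $\rho_0+\ell^{3/4}\rho_1=\xi(\ell^{3/4}+O(\ell))$. Since the gradient of $u$ vanishes at the origin,
\begin{align}\label{Profile}
\delta^{-1}(u_*-u)(\ell\,\cdot)\to U\ \ \text{in}\ \ \ml C^\infty_{\mathrm{loc}}.
\end{align}

\step{Step 3. Gluing.}
Let $\chi\in\ml C_c^\infty(B_2)$ equal one on $B_1$, and let $U_R$ be the free wave with data $(\chi(x/R)U(0,x),0)$. The free wave $U$ satisfies $U_t(0,\cdot)=0$ and $|U|\lesssim(1+|t|+|x|)^{-1}$. For $|x|\geqslant3$,
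\begin{align*}
U(0,x)=\frac{c}{|x|}\int h(y)\Big(1-\frac{y^2}{|x|^2}\Big)^{\frac{n-3}2}\dd y
\end{align*}
is a symbol of order $-1$. By a dyadic decomposition, the Fourier transform of $(1-\chi(x/R))U(0,x)$ has $L^1$ norm $O(1/R)$. Hence $|U_R-U|\lesssim1/R$. We fix $R$ such that $|U_R|\leqslant\frac14$ for $|t|+|x|\geqslant R$.

Let $\tilde u$ be the solution with the same Cauchy data at $t=0$ as $u+\chi(\frac x{R\ell})(u_*-u)$. Then $\tilde u=u_*$ on $\Omega_R$. By \eqref{Profile}, the data of $z:=\tilde u-u$ have size $O(\delta\ell^{\frac n2-s})$ in $H^s\times H^{s-1}$ for $s\geqslant1$. Taking $s=N_n$, we see that $\tilde u$ exists on $[-T,\tau]$ and that $(z,z_t)=O(\ell^{1/2})$ in $X$.

Now $\ml Lz=Vz$ with a potential $V$ that is bounded in $H^{N_n}$. Multiplication by $V$ is thus bounded on $H^s$ for $0\leqslant s\leqslant N_n$, and the energy estimate gives $\|z\|_{H^{(n-1)/2}}\lesssim\delta\ell^{1/2}$. Since $\Box(\e^{t/2}z)=(V+\frac14)\e^{t/2}z$, the function $\e^{t/2}z$ differs from the free wave with the same data by $O(\delta\ell^{1/2})$ in $H^{(n+1)/2}\subset L^\infty$. By \eqref{Profile}, it follows that
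\begin{align*}
\e^{\frac t2}z(t,x)=\delta U_R(t/\ell,x/\ell)+o(\delta)\ \ \text{uniformly on}\ \ [-T,\tau]\times\R^n.
\end{align*}
As $T<1$, we get $|\tilde u|\leqslant M+\frac\delta2$ outside $\Omega_R$. We now fix a small $\ell$. Then $\sigma<a+1$ and, for some $c>0$,
\begin{align}\label{Crossing}
|\tilde u|\leqslant\sigma\ \ \text{on}\ \ \{\xi\leqslant0,\ t\geqslant-T\},\qquad\tilde u\geqslant\sigma+c\xi\ \ \text{on}\ \ \Omega_1\cap\{\xi\geqslant0\}.
\end{align}
After undoing the translation and the sign, the data of $\tilde u$ at $t=-T$ are the required $\tilde d$.

\step{Step 4. A steep step.}
Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. For small $\kappa,\eta>0$, let $u_\eta$ be the solution with the initial data of $\tilde u$ and the nonlinearity
\begin{align*}
F_\eta(s):=F(s)+\kappa H\big(\eta^{-2}(s-\sigma)\big).
\end{align*}
Write now $z:=u_\eta-\tilde u$ and $H_\eta:=H(\eta^{-2}(|u_\eta|-\sigma))$. By \eqref{Crossing} and finite propagation, $z$ and $H_\eta$ vanish on $\{\xi\leqslant0\}$. Moreover,
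\begin{align*}
\ml Lz=\varsigma(\kappa H_\eta+E)\ \ \text{with}\ \ |E|\lesssim|z|.
\end{align*}
The strip $\Sigma:=\{0\leqslant\xi\leqslant\eta,\ -T\leqslant t\leqslant\tau\}$ has measure $O(\eta)$. The energy inequality in the cone $\{\xi\leqslant\eta\}$ gives $\iint_\Sigma z_t^2\lesssim\kappa^2\eta$. Poincar\'e's inequality in $t$ then gives
\begin{align}\label{Strip}
\iint_\Sigma z^2\dd x\dd t\lesssim\kappa^2\eta^3,
\end{align}
with a constant independent of $\kappa$ and $\eta$. The set $\Omega_1\cap\{\frac\eta2\leqslant\xi\leqslant\eta\}$ has measure $\gtrsim\eta$. On it, $H_\eta=1$ unless $|z|\geqslant c\eta/4$, provided that $\eta$ is small. By \eqref{Strip}, the exceptional set has measure $O(\kappa^2\eta)$. We can therefore fix $\kappa\leqslant\epsilon$ so that, for all small $\eta$,
\begin{align}\label{Ignition}
\iint_{\Sigma\cap\Omega_1}H_\eta\dd x\dd t\gtrsim\eta.
\end{align}

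\step{Step 5. Focusing.}
We claim that $\sup_{t\leqslant\tau}\|u_\eta(t)\|_{L^\infty}>a+1$ for small $\eta$; then $\tilde F:=F_\eta$ has the required properties. Otherwise $|z|\lesssim1$ for $t\leqslant\tau$ along a sequence $\eta\to0$. Denote by a bar the mean over the sphere of radius $\varrho$ about $\tau e_1$, and recall that $\nu=\frac{n-1}2>1$. The function $W:=\varsigma\e^{t/2}\varrho^\nu\bar z$ satisfies
\begin{align*}
W_{tt}-W_{\varrho\varrho}=\kappa\e^{\frac t2}\varrho^\nu\overline{H_\eta}+O\big(\varrho^{\nu-2}\,\overline{|z|}\,\big)\ \ \text{on}\ \ \Sigma.
\end{align*}
We apply d'Alembert's formula at $(t,\varrho)=(\tau-\eta,2\eta)$. Since $W=0$ for $\xi\leqslant0$, the domain of integration is $\{0\leqslant\xi\leqslant\eta,\ \xi'\leqslant2\tau-3\eta,\ t\geqslant-T\}$. It lies in $\{\varrho\geqslant\eta\}$ and contains the projection of $\Sigma\cap\Omega_1$. By \eqref{Ignition}, the first term contributes at least $c'\eta$, where $c'>0$ does not depend on $\eta$.

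For any $\varrho_0>0$, the error term contributes $O(\eta\varrho_0^{\nu-1})$ on $\{\varrho\leqslant\varrho_0\}$, because $z$ is bounded. On $\{\varrho\geqslant\varrho_0\}$ it contributes $O_{\varrho_0}(\eta^2)$ by \eqref{Strip}. Its total is therefore $o(\eta)$, and $W(\tau-\eta,2\eta)\gtrsim\eta$. But boundedness of $z$ gives $|W(\tau-\eta,2\eta)|\lesssim\eta^\nu$. This is impossible as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Counter}]
The function $F_1:=0$ and a suitable datum $d_1=(0,u_1)$ are admissible at level $1$. Proposition~\ref{Prop-Level} with $\epsilon=2^{-j}$ gives pairs $(F_j,d_j)$ that are admissible at level $j$. The data converge in $X$ to some $d$. The limit $F$ of the $F_j$ is bounded and nondecreasing. It equals $F_j$ on $[0,j]$, so it is smooth. By our assumption, the solution for $(F,d)$ exists on $[0,1]$. By continuous dependence, the solutions for $(F,d_j)$ are bounded on $[0,1]\times\R^n$, uniformly for large $j$. Once $j$ exceeds this bound, they are also the solutions for $(F_j,d_j)$. This contradicts admissibility at level $j$.
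\end{proof}

\end{document}
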